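\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{Distributionally Robust Contracts with Deferred Inspection\\ for Every Mean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
A seller holds a buyer's bid as a deposit, observes his value after the allocation, and may then pay him a reward. She knows only that the value lies in $[0,1]$ and has mean $\mu$. Bayrak and Bichler found a contract with the best revenue guarantee for $\mu\ge 0.315$ and on one further interval. We solve the problem for every $\mu\in(0,1)$. The solution has infinitely many phases, all generated by one polynomial recursion. We determine the guarantee, the unique worst-case distribution, all robustly optimal contracts, and all Pareto robustly optimal ones. As $\mu\to0$, inspection multiplies the guarantee by $(1+o(1))\log\log(1/\mu)$. With $N$ known moments, we give an exact dual formula for the guarantee.

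For $J\ge3$ agents, earlier computations suggested that the seller can guarantee the full mean $\mu$. We show that she cannot, for any $J$, and we determine the shortfall up to a factor polynomial in $J$. An explicit dominant-strategy mechanism is asymptotically optimal when either $J\to\infty$ or $\mu\to0$.

\tableofcontents

\section{Introduction}

In standard mechanism design, the seller never learns whether a bid was truthful. In many markets she does. A platform that rents out storage capacity sees the sales that the capacity generates, and a manufacturer sees what its retailer sells. Such a seller can collect the bid in advance and refund part of it once the bid is confirmed. We ask how much revenue this guarantees her when she knows little about the distribution of values.

\subsection{Prior Work}

\citet{alaei} introduced auctions with deferred inspection and rewards and solved the single-agent problem under a known prior. \citet{bb} replaced the prior by moment constraints. Their main result, Theorems 3.6 and 3.7, concerns a known mean $\mu\ge\mu'\approx0.315$. In this range the optimal guarantee is $\mu/(2-\mu)$, a two-point distribution is worst-case, and they construct a Pareto robustly optimal contract. Their appendix treats $\mu\in[0.107,0.25]$ with a three-point distribution, checking several inequalities from plots. For the remaining means they give approximations, whose relative guarantee tends to zero with $\mu$. For several agents they report linear programs on grids, and conclude that three agents suffice to guarantee $\mu$. We know of no later progress on these questions.

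\subsection{Contributions}

Our main contribution is the solution of the single-agent problem for all means (Theorems~\ref{thm:mean} and~\ref{thm:pareto}). For every $n\ge2$ there is an interval of means on which the worst-case distribution has exactly $n$ atoms. These intervals appear in the order $n=2,3,4,\dots$ as $\mu$ decreases, and the guarantee is affine between them. The main theorem of \citet{bb} is the phase $n=2$. We also characterize the whole set of optimal contracts and the whole set of Pareto robustly optimal ones.

The solution rests on a test for whether a given payment rule can be implemented. The test applies to any number $N$ of moments. It yields an exact formula for the guarantee and a finitely supported worst-case distribution (Theorem~\ref{thm:moments}).

Finally, we consider $J\ge2$ agents (Theorem~\ref{thm:multi}). The guarantee is strictly below $\mu$ for every $J$, which corrects the conclusion above. For fixed $\mu$, the shortfall is
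\[
\exp\{-J(\log J+\log\log J+1+o(1))\}.
\]
We do not determine the exact guarantee for a fixed $J\ge2$.

\subsection{Illustration}\label{sec:illustration}

Consider the types $0.001$, $0.01$, $0.1$ and $1$. Each can imitate the next lower type by forfeiting that type's deposit, and the lowest can bid zero. Divide each of these four incentive constraints by the deviating type and add them. The allocations telescope, so every feasible net payment rule $p$ satisfies
\[
1000\,p(0.001)+100\,p(0.01)+10\,p(0.1)+p(1)\le 1.3 .
\]
Give the four types probabilities proportional to $1000,100,10,1$. The mean is $4/1111$, and no contract earns more than $1.3/1111$. We show that inequalities of this kind are the only limits on the seller, and we find the strongest one for each mean.

The same example applies to three agents. Give this distribution to one agent chosen at random, and give the other two the value zero. Each agent then has mean $4/3333$, but revenue is at most $3.9/3333$.

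\subsection{Organization of the paper}

Section~\ref{sec:lit} discusses related work. Section~\ref{sec:one} treats one agent and Section~\ref{sec:multi} treats several. Section~\ref{sec:end} lists what remains open. The proofs are in the Appendix.

\section{Related Literature}\label{sec:lit}

Without inspection, selling under moment constraints was studied by \citet{kos} and \citet{carrasco}. The latter showed that polynomial payment rules govern the problem, and \citet{bb} carried this over to deferred inspection. \citet{chen} showed that, without inspection, the robust problem is dual to a pricing problem. Theorem~\ref{thm:moments} plays a similar role here. The distributions that appear in it generalize the two- and three-point distributions of \citet{bb}. Concave allocation rules and the formula for the maximal payment come from \citet{alaei}, and Pareto robust optimality comes from \citet{iancu}.

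Two of our tools are standard. Lemma~\ref{lem:chain} is a longest-path argument in the style of \citet{rochet}, used to construct allocations from payments. The comparison of chains of different lengths uses the exchange argument for Monge costs \citep{aggarwal}. \citet{sadov} studies a similar minimization of a sum of ratios over the number of terms, with a different summand.

For several bidders with known means and no inspection, \citet{che} obtains a guarantee that approaches the mean at rate $O(1/J)$. With inspection, we find that the convergence is faster than exponential. Worst cases with a single active bidder also appear in \citet{bachrach}. Our mechanism uses a capped version of the proportional rule of \citet{tullock}.

\section{Robust Contract Design}\label{sec:one}

\subsection{The Model}

We use the model of \citet{bb}. A buyer of type $\nu\in[0,1]$ reports $w\in[0,1]$, deposits $w$, and receives the good with probability $x(w)$. A liar loses his deposit. A truthful buyer is rewarded, and his net payment is $p(\nu)$. A \emph{contract} is a pair of Borel functions $x:[0,1]\to[0,1]$ and $p:[0,1]\to\mathbb R$. It is \emph{feasible} if, for all $\nu$ and $w$,
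\begin{align}
p(\nu)&\le \nu\big(x(\nu)-x(w)\big)+w, \tag{IC}\label{IC}\\
p(\nu)&\le \nu x(\nu). \tag{IR}\label{IR}
\end{align}
Define the \emph{rent} $U_x(\nu)=\sup_{w}\{\nu x(w)-w\}$. The report $w=0$ shows that $U_x\ge0$. Hence feasibility is equivalent to $p(\nu)\le\nu x(\nu)-U_x(\nu)$ for all $\nu$.

Let $\mathcal P_{\mathbf k}$ be the set of distributions on $[0,1]$ whose first $N$ moments are $\mathbf k=(k_1,\dots,k_N)$. As in \citet{bb}, we assume that $\mathbf k$ is interior to the set of possible moment vectors. The optimal guarantee is
\[
z^*=\sup_{(x,p)\text{ feasible}}\ \inf_{\PP\in\mathcal P_{\mathbf k}}\E_\PP[p].
\]
A feasible contract that attains $z^*$ is \emph{robustly optimal}. It is \emph{Pareto robustly optimal} if, in addition, no feasible contract earns at least as much under every $\PP\in\mathcal P_{\mathbf k}$ and strictly more under some. A distribution in $\mathcal P_{\mathbf k}$ is \emph{worst-case} if no feasible contract earns more than $z^*$ under it.

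\subsection{Mechanisms with Polynomial Payment Rules}

A \emph{chain} of length $n$ is a sequence $c=(y_1,\dots,y_n)$ with $0<y_1\le\dots\le y_n\le1$. We always put $y_0=0$. For a chain $c$ and a function $g$, let $H(c)=\sum_i1/y_i$ and
\[
\PP_c=\frac1{H(c)}\sum_{i=1}^n\frac{\delta_{y_i}}{y_i},\qquad
R(c)=\frac{1+\sum_{i}y_{i-1}/y_i}{H(c)},\qquad
S_g(c)=\sum_{i=1}^n\frac{g(y_i)-y_{i-1}}{y_i}.
\]
The mean of $\PP_c$ is $m(c)=n/H(c)$, and
\begin{equation}\label{eq:identity}
S_g(c)-1=H(c)\big(\E_{\PP_c}[g]-R(c)\big).
\end{equation}
We also allow the empty chain, with $\PP_\emptyset=\delta_0$ and $R(\emptyset)=S_g(\emptyset)=0$.

\begin{lemma}\label{lem:chain}
A Borel function $g$ is the payment rule of a feasible contract if and only if $\E_{\PP_c}[g]\le R(c)$ for every chain $c$. Equivalently, $g(0)\le0$ and $S_g(c)\le1$ for every chain $c$. In that case $(X_g,g)$ is feasible, where
\[
X_g(\nu)=\sup\{S_g(c): c\text{ has no point above }\nu\}.
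\]
\end{lemma}

Thus every implementable payment rule comes with a canonical allocation rule, and the guarantee can be computed from chains alone.

\begin{theorem}\label{thm:moments}
For every $N$ and every interior moment vector $\mathbf k$,
\[
z^*=\min\Big\{\sum_{l=0}^N\theta_lR(c_l):\ \theta_l\ge0,\ \sum_{l=0}^N\theta_l=1,\ \sum_{l=0}^N\theta_l\PP_{c_l}\in\mathcal P_{\mathbf k}\Big\},
\]
where $c_0,\dots,c_N$ range over chains. Every minimizing mixture is a worst-case distribution. Moreover, $(X_g,g)$ is robustly optimal for some polynomial $g$ of degree at most $N$.
\end{theorem}

\subsection{First Moment}

Now let $N=1$ and $k_1=\mu\in(0,1)$, and write $z^*(\mu)$ for the guarantee. By Lemma~\ref{lem:chain}, the payment rule $a\nu-b$ can be implemented if and only if $b\ge0$ and $a\le A(b)$, where
\begin{equation}\label{eq:A}
A(b)=\inf_{c\ne\emptyset}\frac{1+T_b(c)}{n},\qquad T_b(c)=\sum_{i=1}^n\frac{b+y_{i-1}}{y_i}.
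\end{equation}
Here $n$ is the length of $c$. As an infimum of increasing affine functions, $A$ is concave and nondecreasing.

The minimizing chains are described by polynomials $u_i(t)$ and $q_i(t)$, defined by
\begin{equation}\label{eq:rec}
q_0=0,\qquad u_1=t,\qquad q_i=q_{i-1}+u_i,\qquad u_{i+1}=u_iq_i\qquad(i\ge1).
\end{equation}
For example, $q_1=t$, $q_2=t+t^2$ and $q_3=t+t^2+t^3+t^4$. All coefficients are nonnegative, and $q_{i+1}=q_i(1+u_i)$ for $i\ge1$.

For $b>0$, let $t_n(b)$ be the unique positive root of $u_n(t)=b$. With all polynomials evaluated at this root, put
\[
c_n(b)=\Big(\frac b{u_1},\dots,\frac b{u_n}\Big),\quad
C_n(b)=\sum_{i=1}^nq_i,\quad
A_n(b)=\frac{1+C_n(b)}n,\quad
\mu_n(b)=\frac{nb}{q_n}.
\]
For $n\ge2$ we have $\mu_n(b)=nu_{n-1}/(1+u_{n-1})$, which is strictly increasing in $b$. We call $n$ \emph{admissible at $b$} if $q_{n-1}<1$. This says that $c_n(b)$ is a strictly increasing chain.

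\begin{proposition}\label{prop:phases}
There are numbers $1=\beta_1>\beta_2>\beta_3>\cdots$, tending to $0$, with the following properties.
\begin{itemize}
\item[(i)] For $b\in(0,1)$, the chains that attain \eqref{eq:A} are exactly the $c_n(b)$ with $n\ge2$ and $\beta_n\le b\le\beta_{n-1}$. For these $n$, $A(b)=A_n(b)$.
\item[(ii)] The numbers $\underline\mu_n=\mu_n(\beta_n)$ and $\overline\mu_n=\mu_n(\beta_{n-1})$ satisfy
\[
1=\overline\mu_2>\underline\mu_2>\overline\mu_3>\underline\mu_3>\overline\mu_4>\cdots\longrightarrow0 .
\]
\end{itemize}
\end{proposition}

By (i), $\beta_n$ is the largest $b<\beta_{n-1}$ at which $n+1$ is admissible and $A_{n+1}(b)=A_n(b)$. So each threshold is found from polynomial equations. By (ii), the two cases of the next theorem cover all of $(0,1)$.

\begin{theorem}\label{thm:mean}
Let $\mu\in(0,1)$, and define $a$, $b$ and $\PP^*$ as follows.
\begin{itemize}
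\item[(i)] If $\mu\in[\underline\mu_n,\overline\mu_n]$, let $t$ be the positive root of $u_{n-1}(t)=\mu/(n-\mu)$. Put $b=u_n(t)$, $a=A_n(b)$ and $\PP^*=\PP_{c_n(b)}$.
\item[(ii)] If $\mu\in(\overline\mu_{n+1},\underline\mu_n)$, put $b=\beta_n$ and $a=A_n(b)$. Let $\PP^*$ be the mixture of $\PP_{c_n(b)}$ and $\PP_{c_{n+1}(b)}$ that has mean $\mu$.
\end{itemize}
Then $z^*(\mu)=a\mu-b$, and $\PP^*$ is the unique worst-case distribution. In case (i),
\[
z^*(\mu)=\frac\mu n\big(1+q_1(t)+\dots+q_{n-1}(t)\big).
\]
A feasible contract $(x,p)$ is robustly optimal if and only if $p(\nu)\ge a\nu-b$ for all $\nu$. One such contract has $p(\nu)=a\nu-b$ and the allocation rule given by $X(0)=0$ and
\[
X(\nu)=\max\Big\{0,\ \max_{k\ge1\text{ admissible at }b/\nu}\big[ka-C_k(b/\nu)\big]\Big\}\qquad(\nu>0).
\]
\end{theorem}

Table~\ref{tab} lists the first phases. Its decimals are rounded and are not used in any proof.

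\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Range of $\mu$ & $z^*(\mu)$ & Chain lengths\\
\midrule
$[0.315,\,1)$ & $\mu/(2-\mu)$ & 2\\
$(0.247,\,0.315)$ & $0.7044\,\mu-0.03495$ & 2 and 3\\
$[0.0282,\,0.247]$ & $\frac\mu3(1+t)^2$, \ $t^2=\frac{\mu}{3-\mu}$ & 3\\
$(0.0206,\,0.0282)$ & $0.4375\,\mu-0.001017$ & 3 and 4\\
$[0.00120,\,0.0206]$ & $\frac\mu4(1+3t+2t^2+t^3+t^4)$, \ $t^3+t^4=\frac\mu{4-\mu}$ & 4\\
\bottomrule
\end{tabular}
\caption{The optimal guarantee in the first phases.}\label{tab}
\end{table}

The third row is the three-point formula of \citet{bb}. It holds well below their lower endpoint $0.107$. Their upper endpoint $0.25$ is slightly too large: at $\mu=0.25$ their payment rule has slope $0.7073$, while the chain $(\sqrt b,1)$ allows only $0.7067$.

Robustly optimal contracts can differ away from the worst case. To select among them, define the \emph{saturation} of an allocation rule $x$ by
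\[
\hat x(w)=\min\Big\{1,\ \inf_{0<\nu\le1}\frac{U_x(\nu)+w}{\nu}\Big\}.
\]
It is the largest allocation rule with the same rent as $x$.

\begin{theorem}\label{thm:pareto}
Let $\mu\in(0,1)$ and let $(x,p)$ be robustly optimal. Then $(x,p)$ is Pareto robustly optimal if and only if $x=\hat x$ and $p(\nu)=\nu x(\nu)-U_x(\nu)$ for all $\nu$.

In particular, $\hat X$ is continuous, concave and nondecreasing. It is robustly optimal with the linear payment $a\nu-b$, and Pareto robustly optimal with the payment $\nu\hat X(\nu)-U_X(\nu)$.
\end{theorem}

The next result describes the limit of the infinitely many phases. Let $\psi(L)=(1+\log L)/L$.

\begin{proposition}\label{prop:asym}
As $b\to0$, $A(b)=\psi(L)+O(\psi(L)^2)$ with $L=\log(1/b)$. As $\mu\to0$,
\[
\frac{z^*(\mu)}{\mu}=\psi(L)+O(\psi(L)^2)\qquad\text{with }L=\log(1/\mu).
\]
\end{proposition}

Without inspection, the optimal guarantee $\pi\in(0,1)$ solves $\pi(1-\log\pi)=\mu$ \citep{kos,carrasco}, so $\pi\sim\mu/\log(1/\mu)$. Hence $z^*(\mu)/\pi\sim\log\log(1/\mu)$. The relative gain from inspection is unbounded.

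\section{Symmetrical Multiple Agents}\label{sec:multi}

There are now $J\ge2$ agents. Each type has mean $\mu$, and the joint distribution on $[0,1]^J$ is otherwise arbitrary. Following \citet{bb}, a mechanism $(x_j,p_j)_{j\le J}$ is feasible if $\sum_jx_j\le1$ and each agent faces a feasible contract for every fixed profile of the other reports. These are the dominant-strategy and ex-post participation constraints. Let $z_J^*(\mu)$ be the optimal guarantee on total revenue.

Our mechanism is built from the single-agent contract. Fix $b\in(0,1)$, put $a=A(b)$, and let $X=X_g$ for $g(\nu)=a\nu-b$. Choose
\begin{equation}\label{eq:alpha}
0<\alpha\le\min\Big\{\frac1J,\ \frac a{1+2a}\Big\}.
\end{equation}
Write $V=\sum_j\nu_j$ and $\sigma_j=V-\nu_j$. Call agent $j$ \emph{dominant} if $\nu_j>\sigma_j$. At most one agent is dominant.
\begin{itemize}
\item If $j$ is dominant, the others receive nothing and pay nothing, and
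\[
x_j=2\alpha+\frac\alpha aX(\nu_j),\qquad p_j=2\alpha\sigma_j+\frac\alpha a(a\nu_j-b).
\]
\item If no agent is dominant, then $x_j=\min\{\nu_j/V,\,2\alpha\}$ and $p_j=\nu_jx_j$ for every $j$. When $V=0$, we put $x_j=0$.
\end{itemize}

\begin{lemma}\label{lem:mech}
This mechanism is feasible, and its revenue is at least $\alpha(V-b/a)$ at every profile.
\end{lemma}

The function $A$ maps $(0,1)$ continuously and strictly increasingly onto $(0,2)$, as the proof of Proposition~\ref{prop:phases} shows. Let $B$ be its inverse.

\begin{theorem}\label{thm:multi}
Let $J\ge2$ and $\mu\in(0,1)$.
\begin{itemize}
\item[(i)] Let $a$ be the slope in Theorem~\ref{thm:mean}, and let $\alpha=\min\{1/J,\,a/(1+2a)\}$. Then
\[
(1-2\alpha)\min\{\mu,\,Jz^*(\mu)\}\ \le\ z_J^*(\mu)\ \le\ \min\{\mu,\,Jz^*(\mu)\}.
\]
The ratio of the two bounds tends to $1$ as $J\to\infty$ or $\mu\to0$, uniformly in the other parameter.
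\item[(ii)] We have $\mu-z_J^*(\mu)\ge\min\{\mu,1-\mu\}\,B(1/J)>0$. If $J\ge3$, then also $\mu-z_J^*(\mu)\le B(1/(J-2))$.
\item[(iii)] Let $L_J>1$ solve $L_J=J(1+\log L_J)$. For fixed $\mu$ and $J\to\infty$,
\[
\mu-z_J^*(\mu)=J^{O(1)}e^{-L_J},\qquad L_J=J\big(\log J+\log\log J+1+o(1)\big).
\]
\end{itemize}
\end{theorem}

By (ii), the Dirac distribution at $(\mu,\dots,\mu)$ is never worst-case. The opposite conclusion in Section 4.2 of \citet{bb} rests on a grid with 40 points. The example in Section~\ref{sec:illustration} uses types far below the mesh of that grid.

\section{Concluding Remarks}\label{sec:end}

For one agent with a known mean, the guarantee, the worst case and the optimal contracts are now determined at every mean. The two-point solution of \citet{bb} is the first of infinitely many phases. With several agents, competition never removes the loss from ambiguity, but it makes the loss extremely small.

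Two questions remain. For $N\ge2$ moments, Theorem~\ref{thm:moments} does not say which chains are optimal. For a fixed $J\ge2$, the exact value of $z_J^*(\mu)$ is unknown. In particular, we neither prove nor refute the two-agent value that \citet{bb} obtain numerically for large means.

\appendix
\section{Appendix}

\subsection{Three facts about chains}

\begin{lemma}\label{lem:facts}
Let $b>0$.
\begin{itemize}
\item[(a)] The product of the $n$ terms of $T_b(c)$ is at least $(1+b)^n\,b/(1+b)$. If $a<1+b$, the nonempty chains with $T_b(c)\le na$ have bounded length and first point bounded away from $0$. These bounds are locally uniform in $(a,b)$.
\item[(b)] Let $c$ be a strictly increasing chain with $y_n=1$ that is a stationary point of $T_b$ in $y_1,\dots,y_{n-1}$. Then $c=c_n(b)$ and $t_n(b)=b/y_1$. Along $c_n(b)$, the $i$th term of $T_b$ is $q_i$, and $y_i/y_{i+1}=q_i$. Moreover, $m(c_n(b))=\mu_n(b)$ and $A_n'(b)=1/\mu_n(b)$.
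\item[(c)] If $b<1$, $n\ge1$ and $r=b^{1/n}$, then $A(b)\le 1/n+r+r^2/(1-r)$. In particular, $A(b)\to0$ as $b\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $y_i\le1$, we have $(b+y_{i-1})/y_i\ge(1+b)(b+y_{i-1})/(b+y_i)$, and the product telescopes. By the AM--GM inequality, $T_b(c)/n\ge(1+b)(b/(1+b))^{1/n}$. This exceeds $a$ for large $n$. Also $b/y_1\le T_b(c)\le na$.

(b) Stationarity means that $(b+y_{i-1})/y_i=y_i/y_{i+1}$ for $i<n$. Put $t=b/y_1$. We claim that $b/y_i=u_i(t)$ and $(b+y_{i-1})/y_i=q_i(t)$. This holds for $i=1$. If it holds for some $i<n$, then $y_i/y_{i+1}=q_i$. Hence $b/y_{i+1}=u_iq_i=u_{i+1}$ and $(b+y_i)/y_{i+1}=u_{i+1}+q_i=q_{i+1}$. At $i=n$ we get $u_n(t)=b$.

Conversely, \eqref{eq:rec} shows that $c_n(b)$ satisfies these identities, so it is stationary. It depends smoothly on $b$. Therefore $C_n'(b)=\sum_i1/y_i=\sum_iu_i/b=q_n/b$, which gives the last two formulas.

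(c) For $y_i=r^{n-i}$ we have $T_b(c)=nr+\sum_{i=2}^nr^i$.
\end{proof}

\subsection{Relegated proofs}

\begin{proof}[\bf Proof of Lemma~\ref{lem:chain}]
The two forms of the condition agree by \eqref{eq:identity}. Suppose that $(x,g)$ is feasible. Then $g(0)\le0$ by \eqref{IR}. Dividing \eqref{IC} for the pair $(y_i,y_{i-1})$ by $y_i$ and summing gives
\begin{equation}\label{eq:telescope}
S_g(c)\le\sum_{i=1}^n\big(x(y_i)-x(y_{i-1})\big)=x(y_n)-x(0)\le1 .
\end{equation}

Conversely, suppose that the condition holds. Then $X_g$ is nondecreasing, takes values in $[0,1]$, and vanishes at $0$. Let $\nu>0$ and $w\le\nu$. Appending $\nu$ to a chain with no point above $w$ raises $S_g$ by at least $(g(\nu)-w)/\nu$. Hence $X_g(\nu)\ge X_g(w)+(g(\nu)-w)/\nu$, which is \eqref{IC}. The case $w=0$ is \eqref{IR}. A report $w>\nu$ yields $\nu X_g(w)-w<0$, so its constraint follows from \eqref{IR}. For $\nu=0$, all constraints follow from $g(0)\le0$.
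\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:moments}]
Let $M(\PP)\in\mathbb R^N$ be the moment vector of $\PP$, and let $\Gamma$ be the set of all points $(M(\PP_c),R(c))$. It is bounded, because $0\le R(c)\le m(c)$.

We first show that every limit point of $\Gamma$ lies in $K=\operatorname{conv}\Gamma$. Take a sequence of chains whose points converge. Passing to a subsequence, assume that $\PP_c$ converges weakly to some $\PP$ with mean $m$. If $m=0$, the limit is the origin, which is the point of the empty chain.

Suppose that $m>0$, and note that $y_1\ge1/H(c)=m(c)/n$. If the lengths are bounded, a subsequence converges to a chain, and the limit lies in $\Gamma$. Otherwise we may assume that $n\to\infty$. The AM--GM inequality for $1,y_1/y_2,\dots,y_{n-1}/y_n$ gives
\[
1\ge R(c)/m(c)\ge(m(c)/n)^{1/n}\to1 .
\]
The limit is then $(M(\PP),m)=\int(M(\delta_\nu),\nu)\,d\PP(\nu)$. This lies in $K$, since the compact curve $\{(M(\delta_\nu),\nu):\nu\in[0,1]\}$ consists of the points of chains of length at most one. Thus $K$ is the convex hull of the closure of $\Gamma$, and it is compact.

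The function $\phi(\mathbf k')=\min\{z:(\mathbf k',z)\in K\}$ is convex on the set of moment vectors. It has an affine minorant $\lambda_0+\sum_i\lambda_ik_i'$ that touches it at the interior point $\mathbf k$. The polynomial $g(\nu)=\sum_{i=0}^N\lambda_i\nu^i$ then satisfies $\E_{\PP_c}[g]\le R(c)$ for all chains. By Lemma~\ref{lem:chain}, $(X_g,g)$ is feasible. It earns $\phi(\mathbf k)$ under every distribution in $\mathcal P_{\mathbf k}$.

The point $(\mathbf k,\phi(\mathbf k))$ is a convex combination of points of $\Gamma$ in the supporting hyperplane, which has dimension $N$. By Carath\'eodory's theorem, $N+1$ points suffice. Under any mixture that attains $\phi(\mathbf k)$, Lemma~\ref{lem:chain} bounds the revenue of every feasible contract by $\phi(\mathbf k)$. Hence $z^*=\phi(\mathbf k)$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:phases}]
Fix $b\in(0,1)$, and put $a=A(b)$ and $g(\nu)=a\nu-b$. Then $S_g(c)=na-T_b(c)\le1$, with equality exactly at the minimizers of \eqref{eq:A}. We call these chains \emph{tight}.

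\textbf{Step 1. Tight chains exist, and each is some $c_n(b)$ with $n\ge2$ admissible.}
The chain $(\sqrt b,1)$ gives $a\le(1+\sqrt b)^2/2<1+b$. By Lemma~\ref{lem:facts}(a), a minimizer exists. Its length is at least two, since a chain of length one has value at least $1+b$. Its last point is $1$, since raising that point lowers $T_b$. It has no repeated point, since a repetition contributes at most $a-1-b<0$ to $S_g$ and can be deleted. Now apply Lemma~\ref{lem:facts}(b). That lemma also shows that a tight chain is determined by its first point.

\textbf{Step 2. The lengths of two tight chains differ by at most one.}
Suppose that $c=(y_i)$ and $c'=(y_i')$ are tight, with lengths $n$ and $n'\ge n+2$. Let $i\le n$ be the least index with $y_i\ge y'_{i+1}$. It exists because $y_n=1$, and it satisfies $y_{i-1}<y_i'$. Form the chains
\[
d=(y_1',\dots,y_i',y_i,\dots,y_n),\qquad d'=(y_1,\dots,y_{i-1},y'_{i+1},\dots,y'_{n'}).
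\]
Then
\[
S_g(d)+S_g(d')-S_g(c)-S_g(c')=(y_i'-y_{i-1})\Big(\frac1{y'_{i+1}}-\frac1{y_i}\Big)\ge0 .
\]
So $d$ is tight. It has the same first point as $c'$, but its length is $n+1<n'$. This contradicts Step 1.

\textbf{Step 3. If $c_n(b)$ is tight and $t=t_n(b)$, then $t<2/5$ for $n\ge3$, and all $q_i(t)<0.35$ for $n\ge4$.}
Deleting $y_i$, where $i<n$, replaces the terms $q_i$ and $q_{i+1}$ of $T_b$ by the single term $q_i^2$. This cannot raise $S_g$, so $a\ge q_{i+1}+q_i(1-q_i)$. Taking $i=n-1$ shows that $a\ge q_j$ for all $j\le n$. Hence, for every $1\le i<n$,
\begin{equation}\label{eq:delete}
1=\sum_{j=1}^n(a-q_j)\ \ge\ \sum_{j=1}^{i+1}(a-q_j)\ \ge\ (i+1)q_i(1-q_i)+\sum_{j=2}^{i+1}(j-1)u_j .
\end{equation}

Let $n\ge3$. Then $q_2<1$, so $t<2/3$. For $i=2$, the right side of \eqref{eq:delete} is $3t+t^2-4t^3-t^4$. This function is concave on $[2/5,2/3]$, with endpoint values $1.0784$ and $86/81$. Both exceed $1$, so $t<2/5$.

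Let $n\ge4$, and suppose that $t\in[1/4,2/5]$. Then $q_3\in[0.332,0.65]$, so $4q_3(1-q_3)>0.887$. Also $u_2+2u_3+3u_4>0.12$, as this sum is increasing in $t$ and exceeds $0.12$ at $t=1/4$. These two bounds contradict \eqref{eq:delete} for $i=3$. Thus $t<1/4$. Since $u_j=t^2q_2\cdots q_{j-1}$ for $j\ge2$, induction on $i$ gives $q_i\le t+t^2/(1-0.35)<0.35$.

\textbf{Step 4. If $c_n(b)$ and $c_{n+1}(b)$ are both tight, then $\mu_{n+1}(b)<\mu_n(b)$.}
Put $t=t_n(b)$, $s=t_{n+1}(b)$ and $\kappa=q_n(s)<1$. Then $u_n(s)=b/\kappa>u_n(t)$, so $s>t$. The ratios $\rho_i=q_i(s)/q_i(t)$ increase with $i$, because $q_{i+1}/q_i=1+u_i$. Since $u_n=q_1\cdot q_1q_2\cdots q_{n-1}$ has $n$ factors, we get $1/\kappa=u_n(s)/u_n(t)\le\rho_n^n$. Therefore
\[
\frac{q_{n+1}(s)}{q_n(t)}=\rho_n\big(1+u_n(s)\big)\ \ge\ \kappa^{-1/n}\big(1+u_n(s)\big).
\]
It suffices to show that the right side exceeds $1+1/n$. For $n\ge3$, Step 3 gives $\kappa<1/e$, so it exceeds $e^{1/n}$. For $n=2$, it equals $(1+s^2)/\sqrt{s+s^2}$. This exceeds $3/2$ because $4-9s-s^2+4s^4>0$ for $s<2/5$.

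\textbf{Step 5. The thresholds.}
Let $\mathcal N(b)$ be the set of lengths of tight chains, and fix $b_0\in(0,1)$. By Lemma~\ref{lem:facts}(a) and the continuity of $A$, we have $\mathcal N(b)\subseteq\mathcal N(b_0)$ for $b$ near $b_0$. Admissibility is an open condition, so $A=\min_{n\in\mathcal N(b_0)}A_n$ near $b_0$.

If $\mathcal N(b_0)$ is a singleton, then $\mathcal N$ is constant near $b_0$. Otherwise $\mathcal N(b_0)=\{n,n+1\}$ by Step 2. Step 4 and Lemma~\ref{lem:facts}(b) then give $A'_{n+1}(b_0)>A_n'(b_0)$. So $\mathcal N=\{n\}$ just to the right of $b_0$, and $\mathcal N=\{n+1\}$ just to the left. Thus ties do not accumulate in $(0,1)$, and the length rises by one at each tie as $b$ decreases.

A tight chain of length at least three forces $b\le u_3(2/5)<0.09$, by Step 3. So $\mathcal N(b)=\{2\}$ near $b=1$. As $b\to0$, the tight lengths are at least $1/A(b)$, which tends to infinity by Lemma~\ref{lem:facts}(c). This proves (i).

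The inequalities in (ii) follow from Step 4 and the monotonicity of $\mu_n$. For $n\ge4$, Step 3 gives $\overline\mu_n\le nu_{n-1}\le n\,(0.35)^{n-1}$, which tends to $0$.

Finally, $A'=1/\mu_n$ is positive and strictly decreasing inside each phase. So the concave function $A$ is strictly increasing and strictly concave on $(0,1)$. Its limit at $1$ is $A_2(1)=2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:mean}]
In case (i), the equation for $t$ says that $\mu_n(b)=\mu$, so $b\in[\beta_n,\beta_{n-1}]$. In both cases $b\in(0,1)$ and $a=A(b)$, and $\PP^*$ is a mixture of distributions of tight chains with mean $\mu$. Put $g(\nu)=a\nu-b$.

\textbf{The value.}
The contract $(X_g,g)$ is feasible and earns $a\mu-b$ under every distribution with mean $\mu$. For a tight chain, $R(c)=\E_{\PP_c}[g]$ by \eqref{eq:identity}. By Lemma~\ref{lem:chain}, no feasible contract earns more than $\E_{\PP^*}[g]=a\mu-b$ under $\PP^*$. So $z^*(\mu)=a\mu-b$. In case (i), substituting $b=\mu q_n/n$ gives the stated formula.

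\textbf{The allocation.}
Suppose that $X_g(\nu)>0$. The supremum defining it is attained, by Lemma~\ref{lem:facts}(a). As in Step 1 above, a maximizing chain ends at $\nu$ and has no repeated point. Dividing its points by $\nu$ replaces $b$ by $b/\nu$. By Lemma~\ref{lem:facts}(b), the rescaled chain is $c_k(b/\nu)$ for an admissible $k$. Conversely, every admissible $k$ gives a chain that ends at $\nu$ and has $S_g=ka-C_k(b/\nu)$. Hence $X_g=X$.

\textbf{All optimal contracts.}
A feasible contract with $p\ge g$ is clearly optimal. Conversely, let $(x,p)$ be optimal. Testing it against $\delta_\mu$ and against two-point distributions gives $p(\mu)\ge z^*$ and
\[
\frac{z^*-p(\nu)}{\mu-\nu}\le\frac{p(\nu')-z^*}{\nu'-\mu}\qquad\text{for all }\nu<\mu<\nu'.
\]
Choose $a'$ between the supremum of the left side and the infimum of the right side, and put $b'=a'\mu-z^*$. Then $p(\nu)\ge a'\nu-b'$ for all $\nu$. Lowering payments preserves feasibility, so $b'\ge0$ and $a'\le A(b')$.

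The concave function $\beta\mapsto\mu A(\beta)-\beta$ is at most $z^*$ on $[0,\infty)$. It equals $z^*$ at $b$ and at $b'$, and it is strictly concave near $b$. Thus $b'=b$ and $a'=a$.

\textbf{Uniqueness of the worst case.}
Let $\mathbb Q$ be worst-case, and suppose that it is not a mixture of the distributions of the one or two tight chains. By separation, there is a continuous $h$ with $\E_{\mathbb Q}[h]>0$ and $\E_{\PP_c}[h]<0$ for each tight $c$. We show that $g+\varepsilon h$ can be implemented for small $\varepsilon>0$. It would earn more than $z^*$ under $\mathbb Q$, which is a contradiction.

For small $\varepsilon$ we have $g(0)+\varepsilon h(0)<0$. Suppose that $S_{g+\varepsilon h}(c_\varepsilon)>1$ for some chains $c_\varepsilon$ along a sequence $\varepsilon\to0$. Fix $b'\in(0,b)$ with $a<1+b'$. Eventually $g(\nu)+\varepsilon h(\nu)\le a\nu-b'$ for all $\nu$. By Lemma~\ref{lem:facts}(a), a subsequence of the $c_\varepsilon$ converges to a chain $c$, and $S_g(c)\ge1$. So $c$ is tight. Far along the subsequence we then have $\sum_ih(y_i)/y_i<0$, and hence $S_{g+\varepsilon h}(c_\varepsilon)<S_g(c_\varepsilon)\le1$. This is impossible.

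So $\mathbb Q$ is a mixture of the distributions of tight chains. These have distinct means, so the mean $\mu$ determines the weights.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:pareto}]
Let $g(\nu)=a\nu-b$, and let $c=(y_i)$ be the longest chain used in $\PP^*$. Then $y_1<\mu$ and $y_n=1$.

\textbf{Step 1. Properties of optimal contracts.}
For a robustly optimal $(x,p)$, Theorem~\ref{thm:mean} gives $1=S_g(c)\le S_p(c)$. So every inequality in \eqref{eq:telescope}, applied to $p$, is an equality. It follows that $p=g$ at the points of $c$, that $x(0)=0$ and $x(1)=1$, and that $p(y_1)=y_1x(y_1)$. The last equality forces $U_x(y_1)=0$. Hence $x(w)\le w/y_1$ for all $w$, and $U_x=0$ on $[0,y_1]$.

\textbf{Step 2. Saturation and necessity.}
By definition, $\hat x\ge x$ and $\nu\hat x(w)-w\le U_x(\nu)$ for all $\nu$ and $w$. So $U_{\hat x}=U_x$, and saturating a second time changes nothing. The function $\hat x$ is concave and nondecreasing, and $\hat x(w)\le w/y_1$. It is therefore continuous.

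Put $\hat p(\nu)=\nu\hat x(\nu)-U_x(\nu)$. Then $(\hat x,\hat p)$ is feasible and $\hat p\ge p$. Every type is an atom of some distribution with mean $\mu$. So Pareto robust optimality forces $p=\hat p$, and then $x=\hat x$.

\textbf{Step 3. A dominating contract charges every type at least as much.}
Now assume that $x=\hat x$ and $p=\hat p$. Let $(x',p')$ be feasible and earn at least as much under every distribution with mean $\mu$. It is robustly optimal, so Step 1 gives $p'=p$ at $y_1$ and at $1$, and $x'(0)=0$. Distributions on $\{\nu,1\}$ show that $p'(\nu)\ge p(\nu)$ for $\nu\le\mu$. Distributions on $\{y_1,\nu\}$ show the same for $\nu>\mu$.

Put $\Delta=x'-x$. Call $w$ a \emph{best lie} of type $\nu>0$ if $U_x(\nu)=\nu x(w)-w$. In that case
\[
\nu\big(x(\nu)-x(w)\big)+w=p(\nu)\le p'(\nu)\le\nu\big(x'(\nu)-x'(w)\big)+w,
\]
so that
\begin{equation}\label{eq:mono}
\Delta(w)\le\Delta(\nu).
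\end{equation}

\textbf{Step 4. $\Delta\le0$.}
Let $w_0>0$, and define a sequence as follows. Suppose that $x(w_k)<1$. The infimum defining $\hat x(w_k)$ is attained at some type $w_{k+1}$, because $U_x$ is continuous and the ratio tends to infinity as $\nu\to0$. Then $w_k$ is a best lie of $w_{k+1}$, and $w_{k+1}x(w_k)\ge w_k$.

Either the sequence reaches a point where $x=1$, or it is infinite and $\prod_kx(w_k)\ge w_0>0$. In the second case $x(w_k)\to1$. By \eqref{eq:mono}, $\Delta(w_0)\le\Delta(w_k)\le1-x(w_k)$ for every $k$. So $\Delta(w_0)\le0$.

\textbf{Step 5. $\Delta\ge0$.}
If $\nu>0$ and $U_x(\nu)=0$, then $0$ is a best lie of $\nu$, and \eqref{eq:mono} gives $\Delta(\nu)\ge\Delta(0)=0$.

Let $\bar w$ be the least point where $x=1$. If $U_x(\nu)>0$, then $\nu$ has a best lie $w$ by continuity. It satisfies $0<w\le\bar w$ and $w<\nu x(w)$. Starting from $w_0=\nu$, take successive best lies $w_0>w_1>w_2>\cdots$ for as long as the rent is positive. Since $w_2<\bar w$, we have $x(w_2)<1$ and $w_{k+1}<x(w_2)\,w_k$ for $k\ge1$. The rent vanishes on $[0,y_1]$, so the process stops at a type with zero rent. Then \eqref{eq:mono} gives $\Delta(\nu)\ge0$.

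Thus $x'=x$. Feasibility gives $p'\le p$, so $p'=p$. This proves sufficiency. The claims about $\hat X$ follow by applying Step 2 to $(X,g)$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:asym}]
Since $\psi'(L)=-(\log L)/L^2$, changing $L$ by $O(\log L)$ changes $\psi(L)$ by $O(\psi(L)^2)$.

Put $\ell=\log(1+1/b)$. The inequality $\log(\ell\rho)\le\ell\rho-1$ gives $\rho\ge\psi(\ell)+(\log\rho)/\ell$ for all $\rho>0$. Apply this to each term of $T_b(c)$. By Lemma~\ref{lem:facts}(a), their product is at least $e^{-\ell}$. Hence $T_b(c)\ge n\psi(\ell)-1$, and so $A(b)\ge\psi(\ell)$.

For the upper bound, let $L=\log(1/b)$ and take $n=\lfloor L/\log L\rfloor$ in Lemma~\ref{lem:facts}(c). Then $r\le1/L$ and $1/n=(\log L)/L+O(\psi(L)^2)$. As $\ell=L+o(1)$, the first claim follows.

Now let $L=\log(1/\mu)$. The guarantee in Theorem~\ref{thm:mean} is positive and $a<2$, so the optimal $b$ satisfies $b<a\mu<2\mu$. Thus
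\[
A(\mu/L^2)-1/L^2\ \le\ z^*(\mu)/\mu\ \le\ A(2\mu),
\]
where the lower bound uses the linear payment with intercept $-\mu/L^2$. Both bounds equal $\psi(L)+O(\psi(L)^2)$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:mech}]
By \eqref{eq:alpha}, $2\alpha+\alpha/a\le1$. So the allocations sum to at most one in both cases.

Fix an agent of type $\nu$, and let $\sigma$ be the sum of the other reports. A report $w\le\sigma$ receives an allocation $\xi$ with $\xi\le2\alpha$ and $\sigma\xi\le w$. Without a reward, it yields
\[
\nu\xi-w\le(\nu-\sigma)\xi\le2\alpha\max\{\nu-\sigma,0\}.
\]

Suppose that $\nu\le\sigma$. Truthful reporting yields $0$. Reports $w\le\sigma$ yield at most $0$ by the display, and reports $w>\sigma$ yield at most $\nu-w<0$.

Suppose that $\nu>\sigma$. Since $(X,g)$ is feasible, truthful reporting yields at least $2\alpha(\nu-\sigma)+(\alpha/a)U_X(\nu)$. This is nonnegative and covers all reports $w\le\sigma$. A report $w>\sigma$ yields
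\[
2\alpha\nu+\frac\alpha a\nu X(w)-w\le2\alpha(\nu-w)+\frac\alpha a\big(\nu X(w)-w\big)\le2\alpha(\nu-\sigma)+\frac\alpha aU_X(\nu).
\]
So the mechanism is feasible.

If $j$ is dominant, revenue is $2\alpha\sigma_j+\alpha\nu_j-\alpha b/a\ge\alpha(V-b/a)$. If no agent is dominant and $V>0$, put $s_j=\nu_j/V$. Since $s\min\{s,2\alpha\}\ge2\alpha s-\alpha^2$ for all $s\ge0$, revenue is
\[
V\sum_js_j\min\{s_j,2\alpha\}\ge V(2\alpha-J\alpha^2)\ge\alpha V .
\]
The case $V=0$ is immediate.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:multi}]
(i) The Dirac distribution at $(\mu,\dots,\mu)$ gives $z_J^*\le\mu$. Under $J$ independent copies of $\PP^*$, each agent pays at most $z^*(\mu)$ in expectation, conditionally on the other types. So $z_J^*\le Jz^*(\mu)$.

For the lower bound, apply Lemma~\ref{lem:mech} with $(a,b)$ from Theorem~\ref{thm:mean}. It gives $z_J^*\ge\alpha(J\mu-b/a)$. If $\alpha=1/J$, this is at least $(1-\alpha)\mu$, because $b/a<\mu$. If $\alpha=a/(1+2a)$, it equals $(1-2\alpha)(Ja\mu-b)$, which is at least $(1-2\alpha)Jz^*(\mu)$. Finally, $\alpha\le\min\{1/J,a\}$, and $a\le A(2\mu)\to0$ as $\mu\to0$.

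(ii) Let $b=B(1/J)$, and let $c$ be a tight chain for $b$. Then $R(c)=\mu_0-b$, where $\mu_0=m(c)/J$. Let $\mathbb Q$ choose one agent uniformly, draw his type from $\PP_c$, and give the others type zero. Every agent has mean $\mu_0$ under $\mathbb Q$. Agents of type zero pay at most zero, so Lemma~\ref{lem:chain} bounds revenue by $\mu_0-b$.

If $\mu\le\mu_0$, mix $\mathbb Q$ with the profile $(0,\dots,0)$, giving $\mathbb Q$ the weight $\omega=\mu/\mu_0\ge\mu$. Otherwise, mix it with $(1,\dots,1)$, giving $\mathbb Q$ the weight $\omega=(1-\mu)/(1-\mu_0)\ge1-\mu$. Revenue at these two profiles is at most $0$ and $1$, respectively. In both cases every agent has mean $\mu$, and revenue is at most $\mu-\omega b$.

For $J\ge3$, take $a=1/(J-2)$, $b=B(a)$ and $\alpha=1/J$. These satisfy \eqref{eq:alpha}. Lemma~\ref{lem:mech} gives $z_J^*\ge\mu-(J-2)b/J\ge\mu-b$.

(iii) Let $L=\log(1/B(1/j))$, where $j\in\{J-2,J\}$. By Proposition~\ref{prop:asym}, $1/\psi(L)=J+O(1)$, while $1/\psi(L_J)=J$. For large $J$, both $L$ and $L_J$ therefore lie in $[J,J^2]$. On this interval the derivative of $1/\psi$, namely $(\log L)/(1+\log L)^2$, is at least a positive constant times $1/\log J$. Hence $L=L_J+O(\log J)$, and (ii) gives the first formula. The second follows from
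\[
\log L_J=\log J+\log(1+\log L_J)=\log J+\log\log J+o(1).\qedhere
\]
\end{proof}

\end{document}
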